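\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\setH}{\mathcal{H}}
\newcommand{\trace}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\vb}{\bs{b}}
\newcommand{\vc}{\bs{c}}
\newcommand{\ve}{\bs{e}}
\newcommand{\vg}{\bs{g}}
\newcommand{\vh}{\bs{h}}
\newcommand{\vm}{\bs{m}}
\newcommand{\vq}{\bs{q}}
\newcommand{\vu}{\bs{u}}
\newcommand{\vv}{\bs{v}}
\newcommand{\vw}{\bs{w}}
\newcommand{\vx}{\bs{x}}
\newcommand{\vy}{\bs{y}}
\newcommand{\vz}{\bs{z}}
\newcommand{\vxi}{\bs{\xi}}
\newcommand{\mB}{\bs{B}}
\newcommand{\mC}{\bs{C}}
\newcommand{\mD}{\bs{D}}
\newcommand{\mF}{\bs{F}}
\newcommand{\mG}{\bs{G}}
\newcommand{\mH}{\bs{H}}
\newcommand{\mI}{\bs{I}}
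\newcommand{\mM}{\bs{M}}
\newcommand{\mY}{\bs{Y}}
\newcommand{\mZ}{\bs{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\bf A Short Proof of Stable Recovery for Simultaneous Phase Retrieval and Blind Deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the recovery of two vectors, lying in known random subspaces of dimensions $k$ and $n$, from the $m$ Fourier magnitudes of their circular convolution. Ahmed, Aghasi and Hand introduced a lifted convex program for this task, and used Rademacher complexity estimates to show that it is stable when $m\gtrsim (k+n)\log^2 m$. We give a short proof in which a candidate solution is tested against one well-chosen constraint. That constraint is found by counting sign patterns and bounding the norm of a Gaussian matrix. The proof covers real and complex signals, needs only $m\gtrsim k+n$, and lowers the constant in the error bound from $44^2$ to $6$. The failure probability is at most $e^{-\gamma m}$. We show that this is optimal up to the constant $\gamma$, which corrects the probability printed in the original theorem.
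\end{abstract}

\textbf{Keywords:} Phase Retrieval, Blind Deconvolution, Hyperbolic Constraints, Trace Minimization, Half-Space Counting

\section{Introduction}

This paper concerns two unknown signals $\vw,\vx\in\setH^m$, with $\setH=\R$ or $\setH=\C$, of which we see only the magnitude spectrum of the circular convolution,
\begin{equation}\label{eq:meas}
\tilde{\vy}=|\mF(\vw\circledast\vx)|.
\end{equation}
Here $\mF$ is the unitary DFT matrix and the modulus is taken entrywise. Recovering the signals involves both phase retrieval and blind deconvolution. The model describes an intensity detector behind an unknown medium, and \cite{AAH19} discusses instances in crystallography and visible light communication.

Ahmed, Aghasi and Hand proposed a convex relaxation of this problem. They proved exact recovery in \cite{AAH18} and stable recovery in \cite{AAH19}, both by the small-ball method \cite{Men}. The stability proof replaces the constraints by convex functions, describes a cone of descent directions, and estimates the Rademacher complexity and small-ball probability of that cone. A separate geometric argument, with two cases for the noise, then controls the scaling ambiguity. We know of no other proof.

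\textbf{Main Contributions.} We replace these steps with one linear inequality, \eqref{eq:key} below, which holds on the whole feasible set. The error bound follows from it by expanding a square. To prove the inequality at a given feasible point we use a single constraint, chosen among the measurements whose two factors are both large. The only outside results needed are Hoeffding's inequality, Sauer's lemma, and the standard bound on the norm of a Gaussian matrix.

The closest earlier argument is the analysis of BranchHull by Aghasi, Ahmed, Hand and Joshi \cite{BH}, which treats an unlifted bilinear problem with known signs. From it we take the idea of dividing each linearized constraint by the true measurement, and then using symmetry to find a constraint whose cross term has the right sign. That idea builds on the sphere covering arguments of \cite{GS,Wen}, and the same linearization appears in \cite{AAH18}. Half-space counting is classical \cite{Cov} and was applied to convex phase retrieval in \cite{BR}. Bounding a sum of quadratic measurements by a trace comes from PhaseLift \cite{CSV}, and truncation according to the size of a measurement was used in \cite{CL} to remove a logarithm.

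What we add is a way to handle the quadratic term created by lifting, which has no counterpart in BranchHull. On large measurements the division makes this term small on average. Since a constant fraction of those measurements have a cross term of the right sign, one of them has both properties.

\subsection{Observations in Lifted Form}

Let $\vw=\mB\vh^\natural$ and $\vx=\mC\vm^\natural$, where $\mB$ and $\mC$ are known and $\vh^\natural\in\setH^k$, $\vm^\natural\in\setH^n$ are nonzero. Write $\vb_\ell^*$ and $\vc_\ell^*$ for the rows of $\sqrt m\,\mF\mB$ and $\sqrt m\,\mF\mC$. By the convolution theorem,
\[
\tilde y_\ell^2=\tfrac1m(\vb_\ell^*\mH^\natural\vb_\ell)(\vc_\ell^*\mM^\natural\vc_\ell),
\qquad \mH^\natural=\vh^\natural\vh^{\natural*},\quad \mM^\natural=\vm^\natural\vm^{\natural*}.
\]
The noisy observations are $y_\ell=\rho_\ell\tilde y_\ell$ with $\rho_\ell\ge0$, and we put $\rho_-=\min_\ell\rho_\ell$ and $\rho_+=\max_\ell\rho_\ell$. In \cite{AAH19} the noise is described by a vector $\vxi$ with entries $\xi_\ell\ge-1$, under two conventions:
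\begin{equation}\label{eq:noise}
\text{(I)}\quad y_\ell^2=\tilde y_\ell^2(1+\xi_\ell),
\qquad\qquad
\text{(A)}\quad y_\ell=\tilde y_\ell(1+\xi_\ell).
\end{equation}
The amplitude convention (A) appears in the introduction there, while the proof works with the intensity convention (I). We cover both.

\subsection{The Convex Relaxation}

The program of \cite{AAH18,AAH19} is
\begin{equation}\label{eq:prog}
\begin{aligned}
&\text{minimize} && \trace\mH+\trace\mM\\
&\text{subject to} && \tfrac1m(\vb_\ell^*\mH\vb_\ell)(\vc_\ell^*\mM\vc_\ell)\ge y_\ell^2,\quad \ell=1,\dots,m,\\
&&& \mH\succcurlyeq\bs0,\quad \mM\succcurlyeq\bs0 .
\end{aligned}
\end{equation}
A minimizer exists, because the feasible set is closed and nonempty and the objective has bounded sublevel sets on it. The data determine the signals only up to reciprocal scalings. The target is the scaling with equal traces,
\[
\tilde{\mH}=\alpha\mH^\natural,\qquad \tilde{\mM}=\alpha^{-1}\mM^\natural,\qquad
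\alpha=\sqrt{\trace\mM^\natural/\trace\mH^\natural}.
\]

\subsection{Main Results}\label{sec:results}

As in \cite{AAH19}, the vectors $\vb_\ell\in\setH^k$ and $\vc_\ell\in\setH^n$ are independent and Gaussian, with covariance a multiple of the identity. The multiple cancels from the constraints, so we take the vectors to be standard. A standard complex entry is $(g+ig')/\sqrt2$, with $g,g'$ independent standard real normals. Section~\ref{sec:time} covers the variant in which $\mB$ and $\mC$ themselves are Gaussian.

\begin{theorem}[Stable Recovery]\label{thm:main}
There are absolute constants $c_0,\gamma>0$ with the following property. Fix $\vh^\natural$ and $\vm^\natural$, and let $m\ge c_0(k+n)$. With probability at least $1-e^{-\gamma m}$, simultaneously for all noise vectors, every minimizer $(\widehat{\mH},\widehat{\mM})$ of \eqref{eq:prog} satisfies
\[
\|\widehat{\mH}-\tilde{\mH}\|_F^2+\|\widehat{\mM}-\tilde{\mM}\|_F^2
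\le K\big(\|\tilde{\mH}\|_F^2+\|\tilde{\mM}\|_F^2\big),
\qquad K=(1+\rho_+)^2-4\rho_- .
\]
Moreover, $K\le 6\|\vxi\|_\infty$ under \textup{(I)}, and $K\le 8\|\vxi\|_\infty+\|\vxi\|_\infty^2$ under \textup{(A)}.
\end{theorem}

Without noise we have $K=0$, which gives the following.

\begin{corollary}[Exact Recovery]\label{cor:exact}
On the event of Theorem~\ref{thm:main}, if $\vy=\tilde{\vy}$ then $(\tilde{\mH},\tilde{\mM})$ is the unique minimizer of \eqref{eq:prog}.
\end{corollary}

Theorem~1 of \cite{AAH19} (we quote the arXiv version) asserts the same bound with $44^2\|\vxi\|_\infty$ in place of $K$. It assumes $m\ge c(\sqrt{k+n}\log m+t)^2$ for some $t>0$, and claims probability $1-e^{-mt^2/2}$. For $m\ge2$ and $c\ge3c_0$ that assumption implies ours. Under (I), our error bound is smaller at every noise level. Two features of the printed statement need correction.

\emph{The probability.} Theorem~\ref{thm:main} gives the printed probability for $t\le\sqrt{2\gamma}$. Some such restriction is unavoidable: by Proposition~\ref{prop:lower}, the printed claim is false for every $t>\sqrt{2\log2}$. For all $t\le\sqrt{2\log 2}$, Theorem~\ref{thm:main} gives probability $1-e^{-c'mt^2}$ with an absolute constant $c'$ in place of $1/2$. This is the form that appears inside the proof in \cite[Section~5]{AAH19}. We do not determine the best $\gamma$, and the values of $c_0$ and $\gamma$ from our proof are far from sharp.

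\emph{Very large noise under \textup{(A)}.} Here our bound implies the printed one for $\|\vxi\|_\infty\le1928$. The printed one is false once $\|\vxi\|_\infty>44^2=1936$, so our quadratic term cannot be dropped. Indeed, if every $\xi_\ell$ equals $\epsilon$, then by homogeneity and Corollary~\ref{cor:exact} the minimizer is $(1+\epsilon)(\tilde{\mH},\tilde{\mM})$, whose relative squared error is $\epsilon^2$.

\begin{proposition}[Failure Probability]\label{prop:lower}
Let $k\ge2$ and $\vy=\tilde{\vy}$. For every $m$, with probability at least $2^{-m}$, the pair $(\tilde{\mH},\tilde{\mM})$ is not a minimizer of \eqref{eq:prog}.
\end{proposition}

The proposition is proved in Appendix~A and is not used in the proof of the theorem.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The matrices $\tilde{\mH}$ and $\tilde{\mM}$ have rank one and equal traces. By homogeneity and rotation invariance, we may assume that each equals $\ve_1\ve_1^*$ in its own dimension. Split off the first coordinates, writing $\vb_\ell=(b_{\ell1},\vb_\ell')$ and $\vc_\ell=(c_{\ell1},\vc_\ell')$. Almost surely no first coordinate vanishes, and the constraints become
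\begin{equation}\label{eq:con}
\frac{\vb_\ell^*\mH\vb_\ell}{|b_{\ell1}|^2}\cdot\frac{\vc_\ell^*\mM\vc_\ell}{|c_{\ell1}|^2}\ge\rho_\ell^2,
\qquad \ell=1,\dots,m.
\end{equation}
The next lemma, proved in Section~\ref{sec:lemma}, selects the constraint that we will use.

\begin{lemma}\label{lem:index}
Let $\vz_1,\dots,\vz_N$ be independent standard Gaussian vectors in $\setH^d$, where $N\ge\max\{1,100d\}$. Let $\vg_\ell=\mD_\ell\vz_\ell$ for fixed matrices $\mD_\ell\in\setH^{d\times d}$. With probability at least $1-2e^{-N/50}$, for every $\vq\in\setH^d$ and every $\mY\succcurlyeq\bs0$ there is an index $\ell$ with
\[
\re(\vq^*\vg_\ell)\le0\qquad\text{and}\qquad \vz_\ell^*\mY\vz_\ell\le8\trace\mY .
\]
\end{lemma}

We also use Hoeffding's inequality \cite{Hoe}: a $\mathrm{Binomial}(N,p)$ variable exceeds its mean by $\delta N$ or more with probability at most $e^{-2\delta^2N}$, and the same bound holds for the lower tail.

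\subsection{The Large Measurements}\label{sec:large}

Let
\[
S=\{\ell:\ |b_{\ell1}|\ge4\ \text{and}\ |c_{\ell1}|\ge4\}.
\]
Then $N=|S|$ is $\mathrm{Binomial}(m,p)$, where $p>0$ depends only on $\setH$. Hence $N\ge pm/2$ except with probability $e^{-p^2m/2}$. Condition on any values of the first coordinates for which this holds. If $c_0\ge200/p$, then $N\ge100(k+n)$. For $\ell\in S$ put
\[
\vz_\ell=(\vb_\ell',\ \vc_\ell'),\qquad \vg_\ell=(\vb_\ell'/b_{\ell1},\ \vc_\ell'/c_{\ell1}).
\]
The $\vz_\ell$ are still independent standard Gaussian vectors in $\setH^{k+n-2}$, and each $\vg_\ell$ is a fixed diagonal matrix times $\vz_\ell$. So the conclusion of Lemma~\ref{lem:index} holds for these vectors, outside an event of total probability at most
\[
e^{-p^2m/2}+2e^{-pm/100}\le e^{-\gamma m},
\]
provided $c_0$ is large enough and $\gamma$ small enough. This event does not depend on the noise. The rest of the proof is deterministic.

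\subsection{One Constraint}\label{sec:one}

Take any feasible pair, and write
\[
\mH=\begin{pmatrix}H_{11}&\vu^*\\ \vu&\mH'\end{pmatrix},\quad
\mM=\begin{pmatrix}M_{11}&\vv^*\\ \vv&\mM'\end{pmatrix},\quad
\vq=\begin{pmatrix}\vu\\ \vv\end{pmatrix},\quad
\mY=\begin{pmatrix}\mH'&\bs0\\ \bs0&\mM'\end{pmatrix}\succcurlyeq\bs0 .
\]
Let $\ell\in S$ be the index that Lemma~\ref{lem:index} gives for $\vq$ and $\mY$. Apply the AM--GM inequality to the two nonnegative factors in \eqref{eq:con}, and expand:
\begin{align*}
2\rho_-&\le\frac{\vb_\ell^*\mH\vb_\ell}{|b_{\ell1}|^2}+\frac{\vc_\ell^*\mM\vc_\ell}{|c_{\ell1}|^2}\\
&=H_{11}+M_{11}+2\re(\vq^*\vg_\ell)
+\frac{(\vb_\ell')^*\mH'\vb_\ell'}{|b_{\ell1}|^2}+\frac{(\vc_\ell')^*\mM'\vc_\ell'}{|c_{\ell1}|^2}\\
&\le H_{11}+M_{11}+\tfrac1{16}\,\vz_\ell^*\mY\vz_\ell\\
&\le H_{11}+M_{11}+\tfrac12\trace\mY .
\end{align*}
Since $\trace\mY=\trace\mH+\trace\mM-H_{11}-M_{11}$, every feasible pair satisfies
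\begin{equation}\label{eq:key}
H_{11}+M_{11}\ \ge\ 4\rho_--\trace\mH-\trace\mM .
\end{equation}

\subsection{The Error Bound}\label{sec:error}

Let $(\widehat{\mH},\widehat{\mM})$ be a minimizer. The pair $(\lambda\widehat{\mH},\lambda^{-1}\widehat{\mM})$ is feasible for all $\lambda>0$, so the derivative of its objective vanishes at $\lambda=1$. Thus, as noted in \cite{AAH19}, the two traces have a common value $\tau$. The pair $\rho_+(\tilde{\mH},\tilde{\mM})$ is also feasible, so $\tau\le\rho_+$. The Frobenius norm of a positive semidefinite matrix is at most its trace. Therefore, by \eqref{eq:key},
\begin{align*}
\|\widehat{\mH}-\tilde{\mH}\|_F^2+\|\widehat{\mM}-\tilde{\mM}\|_F^2
&\le2\tau^2-2(\widehat H_{11}+\widehat M_{11})+2\\
&\le2\big[(1+\tau)^2-4\rho_-\big]\le 2K .
\end{align*}
As $\|\tilde{\mH}\|_F^2+\|\tilde{\mM}\|_F^2=2$, this is the claimed bound.

Finally, let $\epsilon=\|\vxi\|_\infty$. Both conventions give $\rho_-\ge1-\epsilon$. Under (I) we have $(1+\rho_+)^2\le2+2\rho_+^2\le4+2\epsilon$, so $K\le6\epsilon$. Under (A) we have $(1+\rho_+)^2\le(2+\epsilon)^2$, so $K\le8\epsilon+\epsilon^2$. \qed

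\subsection{Gaussian Subspaces in the Time Domain}\label{sec:time}

Suppose instead, as in \cite{AAH18}, that $\mB$ and $\mC$ have i.i.d.\ Gaussian entries. Over $\C$ this is the model above, because $\mF$ is unitary. Over $\R$ the vectors $\vb_\ell,\vc_\ell$ are complex and occur in conjugate pairs. However, if $\mF_\ell$ is the row of $\mF$ at frequency $\ell$, the vectors $\sqrt2\re\mF_\ell$ and $\sqrt2\im\mF_\ell$ with $1\le\ell<m/2$ are orthonormal. So for these $\ell$, the $\vb_\ell$ and $\vc_\ell$ are independent standard complex Gaussian vectors, up to a constant factor. There are at least $m/3$ such indices when $m\ge6$. Applying Sections~\ref{sec:large} and~\ref{sec:one} to them alone gives \eqref{eq:key}, and Section~\ref{sec:error} is unchanged. Theorem~\ref{thm:main} therefore holds in this model too, with constants $3c_0$ and $\gamma/3$.

\section{Proof of Lemma \ref{lem:index}}\label{sec:lemma}

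There is nothing to prove if $d=0$, so let $d\ge1$. We use two textbook facts.
\begin{itemize}
\item[(F1)] Given $\vx_1,\dots,\vx_N\in\R^D$ with $N\ge D$, there are at most $(eN/D)^D$ sets of the form $\{\ell:\langle\vq,\vx_\ell\rangle>0\}$ with $\vq\in\R^D$. This is Sauer's lemma \cite{Sau} for half-spaces through the origin, which have VC dimension $D$; see \cite[Section~8.3]{Ver}.
\item[(F2)] A $D\times N$ matrix $\mG$ with independent standard real normal entries has spectral norm at most $\sqrt N+\sqrt D+s$, except with probability $e^{-s^2/2}$ \cite[Theorem~II.13]{DS}.
\end{itemize}
Take $D=2d\le N/50$, and view $\setH^d$ inside $\R^D$ with the inner product $\langle\vq,\vg\rangle=\re(\vq^*\vg)$.

First we show that, except with probability $e^{-N/40}$,
\begin{equation}\label{eq:quarter}
\#\{\ell:\langle\vq,\vg_\ell\rangle\le0\}\ge N/4\qquad\text{for every }\vq .
\end{equation}
The $\vg_\ell$ are independent and symmetric. We may therefore replace them by $\varepsilon_\ell\vg_\ell$, with independent uniform signs $\varepsilon_\ell$, and condition on the $\vg_\ell$. Let $\sigma_\ell(\vq)=1$ if $\langle\vq,\vg_\ell\rangle>0$, and $\sigma_\ell(\vq)=-1$ otherwise. By (F1), the number of distinct sign vectors $\sigma(\vq)$ is at most
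\[
(eN/D)^D\le(50e)^{N/50}\le e^{N/10}.
\]
If $\langle\vq,\varepsilon_\ell\vg_\ell\rangle>0$, then $\varepsilon_\ell=\sigma_\ell(\vq)$. So \eqref{eq:quarter} can fail only if $(\varepsilon_\ell)$ agrees with one of these sign vectors in more than $3N/4$ places. By Hoeffding's inequality and a union bound, this has probability at most $e^{N/10}e^{-N/8}=e^{-N/40}$.

Next, let $\mZ$ be the matrix with columns $\vz_\ell$. For $\mG$ as in (F2), we can write $\mZ=[\mI\ \ \bs0]\,\mG$ in the real case and $\mZ=2^{-1/2}[\mI\ \ i\mI]\,\mG$ in the complex case. Either way $\|\mZ\|\le\|\mG\|$. Taking $s=\sqrt N/5$ gives $\|\mZ\|^2\le(1+\frac17+\frac15)^2N\le2N$, except with probability $e^{-N/50}$. In that case
\begin{equation}\label{eq:sum}
\sum_{\ell=1}^N\vz_\ell^*\mY\vz_\ell=\trace(\mY\mZ\mZ^*)\le2N\trace\mY
\qquad\text{for every }\mY\succcurlyeq\bs0 .
\end{equation}

The terms in \eqref{eq:sum} are nonnegative. Among the $N/4$ or more indices supplied by \eqref{eq:quarter}, one must therefore have $\vz_\ell^*\mY\vz_\ell\le8\trace\mY$. \qed

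\section*{Appendix A. Proof of Proposition \ref{prop:lower}}

Normalize as in Section~\ref{sec:proof}. By symmetry and independence, with probability $2^{-m}$ we have $|b_{\ell1}|<|b_{\ell2}|$ for every $\ell$. On this event $\theta=\max_\ell|b_{\ell1}/b_{\ell2}|^2$ is less than $1$. The pair $(\theta\ve_2\ve_2^*,\ \ve_1\ve_1^*)$ satisfies \eqref{eq:con} with all $\rho_\ell=1$. Its objective value is $1+\theta$, whereas that of $(\tilde{\mH},\tilde{\mM})$ is $2$. \qed

\medskip
If $t>\sqrt{2\log2}$, then $e^{-mt^2/2}<2^{-m}$, while for fixed $k$, $n$ and $t$ the condition $m\ge c(\sqrt{k+n}\log m+t)^2$ holds for all large $m$. This justifies the correction to the probability in Section~\ref{sec:results}.

\end{document}
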